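\documentclass[a4paper, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hull}[1]{\langle #1\rangle}
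\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\colim}{colim}

\title[The range of purely infinite twisted $k$-graph algebras]
{Twisted $k$-graph algebras and purely infinite $C^*$-algebras of real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a separable purely infinite $C^*$-algebra of real rank zero is Morita
equivalent to a twisted higher-rank graph algebra if and only if it is nuclear and all of
its ideals satisfy the UCT. The ideal lattice is arbitrary. The twist can be removed when
there are finitely many ideals, but not in general: some of these algebras are not Morita
equivalent to the algebra of any untwisted groupoid. More generally, we characterise the
twisted higher-rank graph algebras among all purely infinite $C^*$-algebras whose ideals
are generated by projections.
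\end{abstract}

\maketitle

\section{Introduction}

The Kirchberg--Phillips theorem \cite{Phi} classifies Kirchberg algebras that satisfy the
UCT by their $K$-theory. Kirchberg went on to classify all stable, separable, nuclear,
$\cO_\infty$-absorbing $C^*$-algebras, simple or not, by ideal-related $KK$-theory
\cite{Kir, Gab2}. These theorems let one identify an algebra with a combinatorial model by
computing an invariant. They do not say which algebras have such models.

For directed graphs there are range theorems for algebras with finitely many ideals
\cite{ABK, EKTW}, and one restriction is that $K_1$ must be free. The $k$-graph algebras
of \cite{KP} and their twisted versions \cite{KPS} escape this restriction. Pask,
Sierakowski and Sims \cite{PSS} drew attention to the problem of finding their range up to
Morita equivalence, in the simple case. They showed that the simple algebras obtained by
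twisting rank-3 Bratteli diagrams by an irrational angle had already been obtained without
a twist in \cite{PRRS}. On the purely infinite side, UCT Kirchberg algebras have been
modelled by hybrids of 1-graphs and 2-graphs \cite{Spi}, by ample groupoids \cite{CFH}, and
by principal groupoids \cite{ES}. For nonsimple $k$-graph algebras, \cite{PSS2, Pas} give
criteria for pure infiniteness and real rank zero.

In this paper we solve the range problem for twisted $k$-graphs among purely infinite
algebras whose ideals are generated by projections (Theorem~\ref{thm:main}). The answer is
simplest in real rank zero: \emph{a separable purely infinite $C^*$-algebra of real rank
zero is Morita equivalent to a twisted $k$-graph algebra if and only if it is nuclear and
its ideals satisfy the UCT} (Theorem~\ref{thm:rr0}). One value of $k$ serves for all these
algebras, though we have not tried to minimise it. Without real rank zero there are two
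further conditions on ideal-related $K$-theory. One is a finiteness condition, and the
other involves only rational $K$-theory. We do not treat stably finite algebras.

In contrast with \cite{PSS}, twisting enlarges the range here. In real rank zero it is not
needed if there are finitely many ideals. But there is a purely infinite twisted $k$-graph
algebra of real rank zero, with primitive ideal space $\NN\cup\{\infty\}$, that is not
Morita equivalent to any untwisted groupoid algebra (Example~\ref{eg:twist}).

\smallskip

In Section~\ref{sec:prelim} we recall how the $K$-theory spectra of the ideals of a
$C^*$-algebra form a diagram of $KU$-modules. In Section~\ref{sec:flat} we use Snaith's
theorem to lift such a diagram to modules over the spherical group ring of $B(\QQ/\ZZ)$.
This is where the twist comes from. Rings of this kind were used by Antieau and Williams
\cite{AW} in their work on the period-index problem. In Section~\ref{sec:ct} we realise the
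lifted diagram by a continuous-trace algebra defined by a locally constant cocycle, and in
Section~\ref{sec:ample} we replace that algebra by a twisted ample groupoid.

In Section~\ref{sec:graphs} we correct the ideal structure and pass to a $k$-graph. The use
of Toeplitz algebras to prescribe ideals is due to Kumjian \cite{Kum}, Harnisch and
Kirchberg \cite{HK}, and Meyer and Nest \cite{MN}. Our task is to carry it out within the
class of twisted $k$-graph algebras. Section~\ref{sec:main} contains the main results, and
Section~\ref{sec:eg} contains two examples.

\section{Preliminaries and notation}\label{sec:prelim}

Our $C^*$-algebras are separable, and ideals are closed and two-sided. We write $\cK$ for
the compact operators and $\UU\cong\QQ/\ZZ$ for the group of roots of unity. The letter
$\Gamma$ denotes either $\UU$ or the trivial group.

\subsection{Twisted \texorpdfstring{$k$}{k}-graph \texorpdfstring{$C^*$}{C*}-algebras}
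\label{sub:kgraphs}

A \emph{$k$-graph} is a countable category $\Lambda$ with a functor
$d\colon\Lambda\to\NN^k$ such that each path of degree $m+n$ is uniquely a product of paths
of degrees $m$ and $n$. We assume that the set $v\Lambda^n$ of paths with range $v$ and
degree $n$ is always finite and nonempty. For a normalised $\TT$-valued 2-cocycle $c$, the
algebra $C^*(\Lambda,c)$ is universal for elements $s_\lambda$ such that the $s_v$ are
mutually orthogonal projections and
\begin{equation}\label{eq:CK}
s_\lambda s_\mu=c(\lambda,\mu)s_{\lambda\mu},\qquad s_\lambda^*s_\lambda=s_{s(\lambda)},
\qquad s_v=\sum_{\lambda\in v\Lambda^n}s_\lambda s_\lambda^* .
\end{equation}
We use the following facts from \cite[\S\S6--8]{KPS} and \cite{SWW}. The algebra
$C^*(\Lambda,c)$ is nuclear and satisfies the UCT. It is the algebra of the path groupoid
twisted by a locally constant cocycle, which is $\Gamma$-valued if $c$ is. Its crossed
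product by the gauge action is AF. A gauge-equivariant homomorphism that kills no $s_v$ is
injective. The gauge-invariant ideals are those generated by saturated hereditary sets of
vertices, and the nonzero quotients by these ideals are twisted $k$-graph algebras.

\subsection{\texorpdfstring{$C^*$}{C*}-algebras over a space}\label{sub:X}

Throughout, $X$ is a nonempty second-countable sober space with a basis of compact open
sets, and $L$ is the countable poset of its nonempty compact open subsets. We call elements
of $L$ \emph{labels}. A $C^*$-algebra $B$ \emph{over $X$} is one with a continuous map
$\Prim B\to X$, and $B(U)$ is the ideal corresponding to an open set $U\subseteq X$. If $X$
is finite, $U_x$ denotes the smallest open set containing $x$.

If $A$ is purely infinite, then $\Prim A$ has a basis of compact open sets if and only if
the ideals of $A$ are generated by projections, and in that case $A$ is strongly purely
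infinite \cite[\S2]{PR}. If $A$ is also nuclear, then $A\otimes\cK$ absorbs $\cO_\infty$
\cite[Theorem~8.6]{KR}.

Fix a sequence $(U_n,V_n)$ in which each pair of labels occurs infinitely often, and put
\[
L_n=\{l\in L:\text{if }l\subseteq U_n\cup V_n,\text{ then }l\subseteq U_n\text{ or }
l\subseteq V_n\}.
\]
\emph{A decreasing sequence of labels $l_n\in L_n$, defined for large $n$, is a
neighbourhood base at a unique point of $X$.} Indeed, suppose that a family of open sets
covers some $l_n$. Then so do finitely many labels, each inside a member of the family. By
induction on their number, one of them contains a later $l_m$. So the open sets containing
some $l_n$ form a completely prime filter, and sobriety gives the point.

\subsection{Diagrams of spectra}

We use the $K$-theory functor $K$ from $C^*$-algebras to the $\infty$-category of
$KU$-modules \cite{Bun1}. It is homotopy invariant, and so is defined on the
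$\infty$-category given by the spaces of homomorphisms. It is stable, carries extensions to
cofibre sequences, and preserves inductive limits. We write $\Sph$ for the sphere spectrum,
$\otimes$ for the smash product, and $\QQ$ for $H\QQ$.

Let $R$ be a commutative ring spectrum. An \emph{$R$-diagram} is a functor $Y$ from $L$ to
$R$-modules. We extend it to open sets by $Y(U)=\colim_{l\subseteq U}Y(l)$, and for
$U\subseteq V$ we write $Y(V,U)$ for the cofibre of $Y(U)\to Y(V)$. We call $Y$
\emph{excisive} if
\[
Y(U\cap V)\to Y(U)\oplus Y(V)\to Y(U\cup V)
\]
is always a cofibre sequence. An algebra $B$ over $X$ gives an excisive $KU$-diagram
$\bK(B)$ with $\bK(B)(U)=K(B(U))$.

Let $R_l$ be the diagram with value $R$ at the labels containing $l$, and $0$ elsewhere.
Then $[\Sigma^iR_l,Y]=\pi_iY(l)$, and we call $\Sigma^iR_l$ a \emph{cell} with dimension $i$
and label $l$. An $\Sph$-diagram $S$ is \emph{one-dimensional} if it is the cofibre of a map
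between countable sums of $0$-cells. For such $S$, the exact sequence of that cofibre shows
that
\begin{equation}\label{eq:onedim}
[S,Y]\to\operatorname{Hom}(\pi_0S,\pi_0Y)\text{ is surjective, and is bijective if }
\pi_1Y=0.
\end{equation}

We need Kirchberg's theorem in the following form. For finite spaces, the comparison of
bivariant $K$-theory with diagrams is due to Bentmann \cite[Proposition~4.5]{Ben}; see also
\cite{Bun2}.

\begin{lemma}\label{lem:class}
Let $A$ and $B$ be stable, nuclear and $\cO_\infty$-absorbing, with primitive ideal space
$X$, and suppose that their ideals satisfy the UCT. If $\bK(A)\simeq\bK(B)$, then
$A\cong B$.
\end{lemma}
\begin{proof}
Enumerate $L$, and let $X_n$ be the finite $T_0$-space whose topology is generated by the
first $n$ labels. By \cite[\S3]{MN}, $KK(X_n)$ is the universal split-exact stable homotopy
functor on algebras over $X_n$, and is triangulated by mapping cones. So
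$D\mapsto(U\mapsto K(D(U)))$ defines a triangulated functor on $KK(X_n)$, with values in the
homotopy category of diagrams indexed by the open sets of $X_n$. It preserves countable sums
and is compatible with passage from $X_{n+1}$ to $X_n$. Let $i_x\CC$ be $\CC$ placed at
$x\in X_n$. The functor is bijective on morphisms from $i_x\CC$ to any $D$, since both
groups are $K_0(D(U_x))$. By \cite[\S4]{MN}, the UCT hypothesis puts $A$ in the localising
subcategory generated by the $i_x\CC$. So the functor is bijective on morphisms out of $A$.

The given equivalence therefore determines compatible classes in the groups $KK(X_n;A,B)$.
The map $E(X;A,B)\to\varprojlim E(X_n;A,B)$ is surjective \cite[\S3]{DM}, so there is
$\kappa\in E(X;A,B)$ inducing isomorphisms $K_*(A(U))\to K_*(B(U))$ for $U\in L$, and hence
for all open $U$. By the UCT, $\kappa$ is invertible on each ideal, and so it is invertible
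\cite[\S3]{DM}. For nuclear algebras with primitive ideal space $X$, the theories $E(X)$ and
$KK(X)$ agree \cite{Gab1}. Thus $A$ and $B$ are $KK(X)$-equivalent, and they are isomorphic
by \cite{Kir, Gab2}.
\end{proof}

\section{Flat diagrams and Snaith's theorem}\label{sec:flat}

We first introduce the conditions that appear in the main theorem, and then find cell
structures for the diagrams that satisfy them.

\begin{defn}\label{def:flat}
A \emph{flat system} is a countable torsion-free abelian group $H=H(X)$ with pure subgroups
$H(U)$, for $U\subseteq X$ open, such that $U\mapsto H(U)$ preserves finite intersections
and carries arbitrary unions to sums. A $KU$-diagram $Y$
\begin{enumerate}
\item is \emph{flat} if $\pi_1Y=0$ and $\pi_0Y$ is a flat system;
\item has \emph{finite length} if it can be obtained from flat diagrams by taking finitely
many suspensions and cofibres;
\item is \emph{rationally graded} if $Y\otimes\QQ\simeq KU\otimes C$ for a $\QQ$-diagram $C$
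with $\pi_iC=0$ for all but finitely many $i$.
\end{enumerate}
An $R$-diagram is \emph{$d$-tame} if, for each $n$, it can be built from $0$ by attaching
countably many cells with dimensions in $[-d,d]$ and labels in $L_n$. It is \emph{tame} if
it is $d$-tame for some $d$.
\end{defn}

For example, $\bK(F)$ is flat for every AF algebra $F$ over $X$. A $\QQ$-diagram is a
diagram of rational chain complexes, so (3) says that the $\ZZ/2$-grading of rational
$K$-theory lifts coherently to a bounded $\ZZ$-grading. Diagrams of finite length are
excisive and have countable homotopy groups. The cofibre of a map of $d$-tame diagrams is
$(d+1)$-tame.

Call a continuous map $\psi\colon Z\to X$ \emph{pseudo-open} if, for each open
$O\subseteq Z$, there is a smallest open set $\hull{O}$ containing $\psi(O)$. It suffices to
check this on a basis, and $\hull{\cdot}$ preserves unions.

\begin{lemma}\label{lem:tree}
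For each $l\in L$ there are a totally disconnected compact metrisable space $Z_l$ and a
pseudo-open map $\psi\colon Z_l\to X$ with $\hull{Z_l}=l$.
\end{lemma}
\begin{proof}
Build a labelled tree whose root has label $l$. Give each node of depth $n-1$ one or two
children, with labels in $L_n$ whose union is the label of that node. Let $Z_l$ be the space
of branches. By Section~\ref{sub:X}, each branch $z$ determines a point $\psi(z)$. This
point lies in an open set $U$ exactly when some label on $z$ is contained in $U$, so $\psi$
is continuous. The cylinder of a node with label $l'$ maps into $l'$. If it maps into $U$,
then by compactness all descendants at some depth have labels in $U$, and so
$l'\subseteq U$.
\end{proof}

\begin{lemma}\label{lem:telescope}
For each flat system $H$ there is a one-dimensional $1$-tame $\Sph$-diagram $S_H$ such that
$KU\otimes S_H$ is flat and $\pi_0S_H=\pi_0(KU\otimes S_H)=H$. Every flat diagram has the
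form $KU\otimes S_H$.

Moreover, let $Y$ be a diagram such that $\pi_0Y$ is countable and $\pi_0Y(U\cup V)$ is
always generated by the images of $\pi_0Y(U)$ and $\pi_0Y(V)$. Then there are a flat system
$H$ and a map $S_H\to Y$ that is surjective on $\pi_0$.
\end{lemma}
\begin{proof}
Take finitely many elements $x_i\in H(l_i)$ and fix $n$. We claim that there are finitely
many $y_j\in H(l'_j)$ with $l'_j\in L_n$, and integers $a_{ij}$, zero unless
$l'_j\subseteq l_i$, such that $x_i=\sum_ja_{ij}y_j$ and every linear relation among the
$x_i$ holds among the rows of $(a_{ij})$.

Let $W_1,\dots,W_r$ be the nonempty join-irreducible members of the lattice of sets
generated by the $l_i$ and $\emptyset$, listed so that subsets come first. Let $W_p^-$ be
the union of the $W_q$ strictly inside $W_p$. Write each $x_i$ as a sum of terms in the
groups $H(W_p)$ with $W_p\subseteq l_i$. Now treat $p=r,\dots,1$ in turn. The terms assigned
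to $W_p$ generate a free subgroup of the torsion-free group $H(W_p)/H(W_p^-)$. Lift a basis
to elements $y_j\in H(W_p)$. Each term is an integer combination of these, plus a sum of new
terms that we assign to the $W_q\subsetneq W_p$. The resulting $y_j$ are linearly
independent because $H(W_p)\cap\sum_{q<p}H(W_q)=H(W_p^-)$. So relations among the $x_i$ hold
among their rows of coefficients. Finally, each $y_j\in H(W_p)$ is a sum of at most two
elements of groups $H(l')$ with $l'\in L_n$ and $l'\subseteq W_p$. Duplicating the
corresponding columns proves the claim.

Enumerate the pairs $(l,x)$ with $x\in H(l)$. At stage $n$, apply the claim to the $n$th
pair together with the elements produced at stage $n-1$. The matrices $(a_{ij})$ define a
sequence of finite sums of $0$-cells, the $n$th with labels in $L_n$, whose colimit $S_H$
has $\pi_0S_H=H$. Also $\pi_*(KU\otimes S_H)=H\otimes\pi_*KU$. Since $S_H$ is the telescope
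of any subsequence, it is one-dimensional and $1$-tame. If $Y$ is flat with $\pi_0Y=H$, then
\eqref{eq:onedim} gives an equivalence $KU\otimes S_H\to Y$.

For the last assertion, take $x\in\pi_0Y(l)$. Starting with $x$ at the root of the tree for
$Z_l$, assign to each node with label $l'$ an element of $\pi_0Y(l')$, in such a way that it
is the sum of the elements at the children of that node. This defines a homomorphism from
the flat system $U\mapsto C_c(Z_l\cap\psi^{-1}(U),\ZZ)$ to $\pi_0Y$ whose image contains
$x$. Sum over all $(l,x)$ and apply \eqref{eq:onedim}.
\end{proof}

\begin{lemma}\label{lem:rr0}
Let $A$ have real rank zero and primitive ideal space $X$. Then $\bK(A)$ has finite length
and is rationally graded. If $X$ is finite, or if every quotient of $A$ has torsion-free
$K_1$, then $\bK(A)\simeq KU\otimes M$ for a $2$-tame $\Sph$-diagram $M$.
\end{lemma}
\begin{proof}
Call an excisive $KU$-diagram $Y$ with countable homotopy groups \emph{liftable} if every
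map $\pi_0Y(V)\to\pi_0Y(V,U)$ is surjective. Since projections lift from quotients in real
rank zero \cite{BP}, the diagram $\bK(A)$ is liftable.

Let $Y$ be liftable. As $Y(U,U\cap V)\simeq Y(U\cup V,V)$, Lemma~\ref{lem:telescope} applies
to $Y$. It gives a cofibre sequence $Y'\to KU\otimes S_H\to Y$ whose second map is
surjective on $\pi_0$, also for pairs $(V,U)$. So $\pi_1Y'(V,U)=0$, and there are exact
sequences
\begin{equation}\label{eq:syzygy}
0\to\pi_1Y(V,U)\to\pi_0Y'(V,U)\to H(V)/H(U).
\end{equation}
In particular $Y'$ is liftable, and we may form $Y''$. By \eqref{eq:syzygy} applied to $Y'$,
the groups $\pi_0Y''(V,U)$ are torsion-free. With excision, this shows that $Y''$ is flat.
So $Y$ has finite length.

Suppose that $Y'\simeq KU\otimes S'$ with $S'$ one-dimensional and $1$-tame. By
\eqref{eq:onedim}, the map $Y'\to KU\otimes S_H$ is induced by a map $S'\to S_H$. Its
cofibre $M$ is $2$-tame, and $Y\simeq KU\otimes M$.

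If all $\pi_1Y(V,U)$ are torsion-free, then $Y'$ is flat by \eqref{eq:syzygy}, so the
previous paragraph applies. Taking $Y=\bK(A)\otimes\QQ$ and $C=M\otimes\QQ$ shows that
$\bK(A)$ is rationally graded. Taking $Y=\bK(A)$ settles the torsion-free case, because
liftability makes $K_1(A(V)/A(U))\to K_1(A/A(U))$ injective.

Finally let $X$ be finite. In both resolution steps we can use sums of cells $\Sph_{U_x}$ in
place of $S_H$, and each $U_x$ belongs to every $L_n$. Then
$\pi_0Y''(U_x,U_x\setminus\{x\})$ embeds in a free abelian group, so it is free. Lifting
bases shows that $Y''$ is a sum of cells $KU_{U_x}$. So $Y'$ is the cofibre of an integer
matrix between such sums, and has the required form $KU\otimes S'$.
\end{proof}

For the rest of this section put $R=\Sph[B\UU]$ and $R'=\Sph[B\TT]$. The inclusion
$\UU\subseteq\TT$ and the tautological line bundle give maps $R\to R'\to KU$ of commutative
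ring spectra. Snaith's theorem (\cite{Sna}; see \cite[\S6.5]{Lur} for this form) says that
the Bott class comes from a class $\beta\in\pi_2R'$, and that
\begin{equation}\label{eq:snaith}
KU\simeq\colim\big(R'\xrightarrow{\ \beta\ }\Sigma^{-2}R'\xrightarrow{\ \beta\ }
\Sigma^{-4}R'\to\cdots\big).
\end{equation}

\begin{lemma}\label{lem:snaith}
For each $d$ there is $j$ with the following property. Let $M$ and $N$ be $d$-tame
$R$-diagrams with $N\otimes\QQ=0$. Then every map $f\colon KU\otimes_RM\to KU\otimes_RN$ of
$KU$-diagrams is induced, up to Bott periodicity, by a map $\Sigma^{2j}M\to N$.
\end{lemma}
\begin{proof}
The map $B\UU\to B\TT$ has fibre $K(\QQ,1)$, so it is a mod-$p$ homology equivalence for
every prime $p$. Hence $R'/R$ is rational and $(R'/R)\otimes_RN=0$. That is,
$N\simeq R'\otimes_RN$.

The homotopy groups of $R'$ are finitely generated. So by attaching cells we find a finite
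$R'$-module $Q$ and a map $Q\to\tau_{\ge-2d}KU$ whose cofibre $Q'$ has homotopy only in
degrees greater than $2d$. By \eqref{eq:snaith} and compactness, $Q\to KU$ factors through
$\beta^{-j}\colon\Sigma^{-2j}R'\to KU$ for some $j$.

Regard $f$ as an $R$-linear map $M\to KU\otimes_RN$. The diagram
$(\tau_{<-2d}KU)\otimes_RN$ has homotopy only in degrees less than $-d$, and
$Q'\otimes_RN$ has homotopy only in degrees greater than $d$. As the cells of $M$ have
dimensions in $[-d,d]$, all maps from $M$ to these two diagrams are null. So $f$ lifts first
to $(\tau_{\ge-2d}KU)\otimes_RN$ and then to $Q\otimes_RN$. It therefore factors through
$\Sigma^{-2j}R'\otimes_RN\simeq\Sigma^{-2j}N$, by the map $\beta^{-j}\otimes1$.
\end{proof}

\begin{thm}\label{thm:lift}
If $Y$ has finite length and is rationally graded, then $Y\simeq KU\otimes_RM$ for a tame
$R$-diagram $M$.
\end{thm}
\begin{proof}
The spectrum $\QQ$ and the cofibre $\QQ/\Sph$ are Moore spectra of countable groups, so each
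has a countable cell structure in dimensions $0$ and $1$. Consider the diagrams $Y_1$ such
that $Y_1\otimes\QQ/\Sph\simeq KU\otimes_RN$ for some tame $N$ with $N\otimes\QQ=0$. This
class contains the flat diagrams, for which we take $N=R\otimes S_H\otimes\QQ/\Sph$. It is
closed under suspension, and under cofibres by Lemma~\ref{lem:snaith}. So it contains $Y$.
Fix a corresponding $N$.

Now write $Y\otimes\QQ\simeq KU\otimes C$ as in Definition~\ref{def:flat}. We show that $C$
is a tame $\Sph$-diagram. It is a retract of $KU\otimes C$, so it is excisive with countable
homotopy groups. After a shift, these lie in degrees $[0,b]$. By excision and
Lemma~\ref{lem:telescope}, there is a map $S_H\otimes\QQ\to C$ that is surjective on
$\pi_0$. Its fibre $C'$ is excisive, and it suffices to prove that $C'$ is tame. If $b>0$,
then $C'$ has homotopy in degrees $[0,b-1]$, and we use induction. If $b=0$, then $C'$ is
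concentrated in degree $0$ and $\pi_0C'$ embeds in $H\otimes\QQ$. By excision,
$H'=\pi_0C'$ is a flat system, so $C'\simeq S_{H'}\otimes\QQ$ is tame.

By Lemma~\ref{lem:snaith}, the map $Y\otimes\QQ\to Y\otimes\QQ/\Sph$ is induced by a map
$\Sigma^{2j}R\otimes C\to N$. Let $M$ be the fibre of the latter.
\end{proof}

\section{Continuous-trace models}\label{sec:ct}

In this section we turn a tame diagram into a $C^*$-algebra. We use the construction of
Raeburn and Taylor \cite{RT}. Given an open cover $(O_i)$ of a locally compact space $T$ and
an alternating \v Cech cocycle $\lambda_{ijk}\colon O_i\cap O_j\cap O_k\to\TT$, they twist
the groupoid $\{(t,i,j):t\in O_i\cap O_j\}$ by $\lambda$. The result is a continuous-trace
algebra with spectrum $T$ whose Dixmier--Douady class is that of $\lambda$, up to a sign
convention.

\begin{defn}
A \emph{$\Gamma$-model} is such an algebra in which $T$ is second countable and of finite
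covering dimension, the cover is countable, and the $\lambda_{ijk}$ are locally constant
with values in $\Gamma$. It is made into an algebra over $X$ by a continuous map
$\psi\colon T\to X$.
\end{defn}

\begin{thm}\label{thm:model}
Let $R=\Sph[B\Gamma]$ and let $M$ be a $d$-tame $R$-diagram. Then there is a $\Gamma$-model
$B$ with $\bK(B)\simeq KU\otimes_RM$ and $\dim T\le5d+2$.
\end{thm}
\begin{proof}
(1) We first choose a structure group. Let $PU$ be the projective unitary group of
$\ell^2$. Let $\GG$ be the realisation of the Kan loop group of a countable reduced
simplicial model of $K(\Gamma,2)$. The Bockstein map $K(\Gamma,2)\to K(\ZZ,3)\simeq BPU$ is
then induced by a continuous homomorphism $\GG\to PU$, so $\GG$ acts on $\cK$. We identify
$R$-modules with spectra with an action of $\GG$.

The action of $PU$ on $K(\cK)\simeq KU$ is classified by a map $K(\ZZ,3)\to BGL_1(KU)$. This
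map is an isomorphism on $\pi_3$, since the orbit map of a rank-one projection is a weak
equivalence from $PU$ to projective space. Such maps are determined by their effect on
$\pi_3$ \cite{AGG}. So, for a suitable choice of sign in $K(\ZZ,3)\simeq BPU$, the action of
$\GG$ on $K(\cK)$ is the one given by the ring map $R\to KU$.

For a finite pointed free $\GG$-cell complex $Q$, let $\fA(Q)$ be the $C^*$-algebra of
pointed equivariant maps $Q\to\cK$. Evaluation at points of $Q$ gives a natural map
\begin{equation}\label{eq:twistedK}
K(\fA(Q))\to\map_R(\Sigma^\infty Q,KU)\simeq KU\otimes_R\map_R(\Sigma^\infty Q,R).
\end{equation}
It is an equivalence for $Q=\GG_+$, and both sides carry cell attachments to cofibre
sequences. So it is always an equivalence.

(2) Next we represent $M$ by finite complexes. Write $M$ as the colimit of a sequence of
diagrams with finitely many cells. The map from any term to $M$ factors through a finite
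subcomplex of the cell structure with labels in $L_n$, and the inclusion of that subcomplex
factors through a later term. By interleaving, $M\simeq\colim M_n$, where $M_n$ has finitely
many cells, with dimensions in $[-d,d]$ and labels in $L_n$.

Put $DM_n(l)=\map(M_n,R_l)$. This is a diagram on $L^\op$. The dual of $R_l$ is the diagram
$R^l$ with value $R$ at labels inside $l$ and $0$ elsewhere, and
$M_n(l)\simeq\map(DM_n,R^l)$. With $p=4d+2$, the diagram $\Sigma^pDM_n$ is built from cells
$\Sigma^iR^l$ with $p-d\le i\le p+d$ and $l\in L_n$.

The unstable counterpart of such a diagram is a finite pointed free $\GG$-cell complex $P$
with labelled cells, in which a cell with label $l$ is attached to the subcomplex $P^l$ of
cells whose labels contain $l$. Morphisms are the equivariant pointed maps that preserve all
the $P^l$. If all cells have dimension at least $p-d$, then each $P^l$ is
$(p-d-1)$-connected. By Freudenthal's theorem, $\pi_iP^l\to\pi_i\Sigma^\infty P^l$ is then
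bijective for $i\le2(p-d)-2$, and so for $i\le p+d$. Working one cell at a time, we can
therefore desuspend both the attaching maps and the connecting maps. This gives labelled
complexes $P_n$ and morphisms $P_{n+1}\to P_n$ that realise the sequence $\Sigma^pDM_n$.

Let $Q_{n,l}$ be the quotient of $P_n$ by the subcomplex of cells whose labels are not
contained in $l$. For a pointed $\GG$-space $W$, a map $Q_{n,l}\to W$ is the same as a map
from $l'\mapsto P_n^{l'}$ to the diagram with value $W$ at labels inside $l$ and a point
elsewhere. Hence $\map_R(\Sigma^\infty Q_{n,l},R)\simeq\Sigma^{-p}M_n(l)$, naturally in $l$
and compatibly with the connecting maps. As $p$ is even, \eqref{eq:twistedK} gives an
equivalence of diagrams
\begin{equation}\label{eq:limit}
\big(l\mapsto\colim_nK(\fA(Q_{n,l}))\big)\simeq KU\otimes_RM.
\end{equation}

(3) Finally, let $T$ be $\varprojlim P_n/\GG$ with its base point removed. It is locally
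compact and second countable, of dimension at most $p+d$. For $t=(t_n)\in T$ and large $n$,
the point $t_n$ lies in an open cell with a label in $L_n$. These labels decrease, so they
determine a point $\psi(t)\in X$. We have $\psi(t)\in U$ exactly when some $t_n$ lies in a
cell with label inside $U$. This is an open condition, so $\psi$ is continuous.

Away from the base point, $P_n\to P_n/\GG$ is a principal $\GG$-bundle. The pullbacks of
these bundles glue to a principal $\GG$-bundle over $T$. The algebra $\varinjlim\fA(P_n)$
consists of the $C_0$-sections of the associated $\cK$-bundle, and its ideal over $l$ is
$\varinjlim\fA(Q_{n,l})$. So its diagram is \eqref{eq:limit}. Its Dixmier--Douady class is
the Bockstein of a class in $[T,B\GG]=\check H^2(T;\Gamma)$. By the Dixmier--Douady theorem
it is Morita equivalent over $T$ to a $\Gamma$-model.
\end{proof}

\section{Ample groupoid models}\label{sec:ample}

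By a \emph{graded groupoid of rank $m$} we mean a second-countable Hausdorff amenable ample
groupoid $G$ with a continuous cocycle $d\colon G\to\ZZ^m$ such that the skew product
$G\times_d\ZZ^m$ is principal, and each of its compact subsets lies in a compact
subgroupoid. The Deaconu--Renault groupoid of an action $\sigma$ of $\NN^m$ by local
homeomorphisms of a totally disconnected space is an example. Indeed, its skew product is
the increasing union of the open relations
\[
\{((x,a),(y,b)):a,b\le n,\ \sigma^{n-a}x=\sigma^{n-b}y\},\qquad n\in\NN^m,
\]
and the restriction of each of these to a compact set is compact. Products of graded
groupoids are graded, and so are restrictions to open sets and to locally closed invariant
sets.

We will replace a $\Gamma$-model by a twisted graded groupoid. The basic ingredient is a
substitute for the unit interval.

\begin{lemma}\label{lem:interval}
There are a graded groupoid $G_1$ of rank $1$, a continuous invariant surjection
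$q\colon G_1^{(0)}\to[0,1]$, and a homomorphism $C_0(\RR)\to C^*(G_1)$ whose composition
with the restriction to each fibre of $q$ induces an isomorphism in $K$-theory.
\end{lemma}
\begin{proof}
Let $C\subseteq[0,1]$ be the Cantor set and $q\colon[0,1]\to[0,1]$ the Cantor function. In
each gap of $C$ choose an increasing two-sided sequence converging to the two endpoints. Let
$W$ be the union of $C$ and these sequences; it is compact and totally disconnected. Let $h$
be the homeomorphism of $W$ that fixes $C$ and shifts each sequence. Let $\rho\colon W\to C$
be a retraction sending each new point to a nearest endpoint of its gap.

Define a topological graph $E$ with vertex space $W\sqcup(C\times\{1,2,\dots\})$. Each
$x\in W$ is the source of two edges, with ranges $h(x)$ and $(\rho(x),1)$. Each $(x,j)$ is
the source of two edges, with ranges $(x,j)$ and $(x,j+1)$. The range map is proper and
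surjective. So the algebra of $E$ is $C^*(G_1)$, where $G_1$ is the Deaconu--Renault
groupoid of the shift on infinite paths \cite{Yee}. The function $q$ of the first coordinate
is constant along edges, so it defines an invariant surjection on $G_1^{(0)}$. The edges
from $W$ to $W$ define a partial isometry $u$ with $u^*u=uu^*=1_W$, and hence a homomorphism
from $C_0(\TT\setminus\{1\})\cong C_0(\RR)$.

Let $E_t$ be the part of $E$ over $t\in[0,1]$. By \cite[\S6]{Kat1}, the groups $K_1$ and
$K_0$ of its algebra are the kernel and cokernel of the endomorphism
\[
(f_0,f_1,f_2,\dots)\mapsto(f_0-f_0\circ h-f_1\circ\rho,\,-f_2,\,-f_3,\dots)
\]
of $C_c(E_t^0,\ZZ)$. Here $f_0$ is a function on the fibre $W_t$, and $[u]$ corresponds to
$\pm(1,0,0,\dots)$. The fibre $W_t$ is either a point or $\ZZ\cup\{\pm\infty\}$. In the
second case, the functions $f_0-f_0\circ h$ are exactly those that vanish at $\pm\infty$. So
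in both cases the endomorphism is surjective, and its kernel is generated by
$(1,0,0,\dots)$.
\end{proof}

\begin{thm}\label{thm:ample}
Let $B$ be a $\Gamma$-model. There are a graded groupoid $G$ with unit space $\Omega$, a
locally constant normalised $\Gamma$-valued $2$-cocycle $c$ on $G$, and an invariant
pseudo-open map $\psi\colon\Omega\to X$, such that $\hull{\psi^{-1}(U)}=U$ for all open $U$
and $\bK(C^*(G,c))\simeq\bK(B)$. The rank of $G$ depends only on $\dim T$.
\end{thm}
\begin{proof}
(1) We begin by adding cones to $T$, in order to make $\psi$ pseudo-open. First replace $T$
by its disjoint union with $(0,1]\times\bigsqcup_{l\in L}Z_l$. This does not change
$\bK(B)$, and it makes each open $U$ the smallest open set containing $\psi(T)\cap U$.

Choose compact sets $D_i\subseteq T$ and labels $W_i\supseteq\psi(D_i)$ such that, whenever
$U$ is open and $\psi(t)\in U$, there is $i$ with $t\in\operatorname{int}D_i$ and
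$W_i\subseteq U$. For each $n$, cover $D_1\cup\dots\cup D_n$ by finitely many compact sets
$T_j$, with labels $l_j\supseteq\psi(T_j)$, such that $l_j\subseteq W_i$ whenever $i\le n$
and $T_j$ meets $D_i$. This is possible because each point has a compact neighbourhood of
this kind. List all these sets in one sequence. Then each point of $T$ lies in infinitely
many $T_j$. Also, for each $i$, all but finitely many of the $T_j$ that meet $D_i$ have
$l_j\subseteq W_i$.

Let $Z=\{\infty\}\cup\bigsqcup_jZ_{l_j}$ be the one-point compactification, and put
\[
T'=\big(T\times(0,1)\times\{\infty\}\big)\cup\bigsqcup_j\big(T_j\times(0,1]\times
Z_{l_j}\big).
\]
This is locally closed in $T\times(0,1]\times Z$. Define $\psi(t,s,\infty)=\psi(t)$, and
$\psi(t,s,z)=\psi(z)$ for $z\ne\infty$. The choice of the $l_j$ makes this map continuous.
Pull back $(O_i)$ and $\lambda$ to $T'$, obtaining a cover $(O_i')$ and a $\Gamma$-model
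$B'$. Restriction to $z=\infty$ maps each $B'(U)$ onto $C_0((0,1))\otimes B(U)$, and the
kernel is a cone. So $\bK(B')\simeq\Sigma^{-1}\bK(B)$.

(2) Embed $T$ in $[0,1]^{m-1}$ with $m$ odd, so that $T'$ is locally closed in
$[0,1]^m\times Z$. Put
\[
\Omega=\{(\omega,z,i)\in(G_1^{(0)})^m\times Z\times\NN:(q(\omega),z)\in O'_i\},
\]
and $\psi(\omega,z,i)=\psi(q(\omega),z)$. Let $G$ be the restriction to $\Omega$ of the
product of $G_1^m$, the space $Z$, and the full equivalence relation on $\NN$. Since
$\Omega$ is open in a locally closed invariant set, $G$ is graded of rank $m$. Let $c$ be
the pullback of $\lambda$.

We check that $\psi$ is pseudo-open, using basic open sets $\Omega\cap(O\times O'\times
\{i\})$. If $O'\subseteq Z_{l_j}$, the image is empty or equal to $\psi(O')$, and
Lemma~\ref{lem:tree} applies. Suppose instead that
$O'=\{\infty\}\cup\bigsqcup_{j\ge j_0}Z_{l_j}$. Let $J$ be the set of $j\ge j_0$ such that
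$q(O)$ meets $(T_j\cap O_i)\times(0,1]$. The image consists of the sets $\psi(Z_{l_j})$ with
$j\in J$, together with some points of the sets $\psi(T_j)\subseteq l_j$ with $j\in J$. So
the smallest open set containing it is $\bigcup_{j\in J}l_j$. Since
$\psi(\Omega)\supseteq\psi(T)$, we also have $\hull{\psi^{-1}(U)}=U$.

(3) Consider the product of $G_1^m$ with the groupoid of the cover $(O_i')$. Then $G$ is its
restriction to the closed invariant set on which the two maps to $[0,1]^m$ agree. So
$C^*(G,c)$ is a quotient of $C^*(G_1)^{\otimes m}\otimes B'$, and
Lemma~\ref{lem:interval} gives a homomorphism
\[
\phi\colon C_0(\RR^m)\otimes B'\to C^*(G,c)
\]
over $X$ that is $C([0,1]^m)$-linear. Fix $U$ and let $D$ be the mapping cone of $\phi$ over
$U$. By Lemma~\ref{lem:interval} and the K\"unneth theorem, each fibre of the
$C([0,1]^m)$-algebra $D$ has zero $K$-theory.

It follows that $K_*(D)=0$. For $m=1$, the Mayer--Vietoris sequence shows that a nonzero
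class over a closed interval remains nonzero over one of its two halves. Repeated bisection
then contradicts continuity of $K$-theory. For general $m$, apply this to the first
coordinate and use induction. Hence $\bK(C^*(G,c))\simeq\Sigma^{-m-1}\bK(B)\simeq\bK(B)$.
\end{proof}

\section{From groupoids to twisted \texorpdfstring{$k$}{k}-graphs}\label{sec:graphs}

We now give a criterion for an algebra to be Morita equivalent to a twisted $k$-graph
algebra, and apply it to a Toeplitz algebra over $C^*(G,c)$.

In this section a \emph{semigroup} $\cS$ is a countable set of partial isometries that
contains $0$ and is closed under products, adjoints, and multiplication by $\Gamma$. Its
projections commute, since their products are partial isometries. Its \emph{saturation}
$\cS^+$ consists of the finite sums $\sum s_ip_i$ whose terms have orthogonal sources and
orthogonal ranges, where $s_i\in\cS$ and each $p_i$ is a projection in the span of the
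projections of $\cS$. This is again a semigroup.

A \emph{system} is a set of matrix units for a finite-dimensional $C^*$-algebra. A
\emph{monomial} in it is a contraction in that algebra whose entries lie in
$\Gamma\cup\{0\}$; it has at most one nonzero entry in each row and column. We call $\cS$
\emph{locally finite} if each finite subset of $\cS$ consists of monomials in some system
contained in $\cS^+$. The same then holds for finite subsets of $\cS^+$.

\begin{defn}
Let $\TT^k$ act on a nonzero $C^*$-algebra $B$. A \emph{frame of rank $k$} is a semigroup
$\cS$ of homogeneous elements with dense span in $B$ such that the semigroup
\[
\widehat\cS=\{s\otimes e_{a,a+d(s)}:s\in\cS,\ a\in\ZZ^k\}\subseteq
B\otimes\cK(\ell^2\ZZ^k)
\]
is locally finite. Here $d(s)$ is the degree of $s$.
\end{defn}

\begin{lemma}\label{lem:groupoidframe}
Let $G$ be a graded groupoid and $c$ a locally constant normalised $\Gamma$-valued
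$2$-cocycle. The locally constant $\Gamma$-valued functions on compact open bisections of
constant degree, extended by zero, form a frame in $C^*(G,c)$.
\end{lemma}
\begin{proof}
View elements of $\widehat\cS$ as functions on the skew product. The supports of finitely
many of them generate a compact open principal subgroupoid. This is a finite disjoint union
of groupoids $K\times\{1,\dots,n\}^2$ with $K$ compact and open. After subdividing, neither
$c$ nor the given functions depend on the coordinate in $K$. Let $y_a$ be the indicator
function of $K\times\{(a,1)\}$. The elements $y_ay_b^*$ form the required system.
\end{proof}

\begin{thm}\label{thm:recognise}
If $B$ has a frame of rank $k$, then $B$ is Morita equivalent to $C^*(\Lambda,c)$ for a
$(k+1)$-graph $\Lambda$ and a $\Gamma$-valued cocycle $c$.
\end{thm}
\begin{proof}
Grade $B\otimes\cK(\ell^2\ZZ^k)$ so that $s\otimes e_{a,b}$ has degree $d(s)+a-b$. The part
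$F$ of degree zero is the closed span of $\widehat\cS$. The translation unitary $u_g$ has
degree $g$, and $\alpha_g=\operatorname{Ad}u_g$ preserves $\widehat\cS$. Choose nonempty
systems in $\widehat\cS^+$, indexed by \emph{levels} $n\in\NN$, whose spans $F_n$ have dense
union in $F$. We can arrange that $\alpha_0,\alpha_{e_1},\dots,\alpha_{e_k}$ carry matrix
units of level $n$ to monomials of level $n+1$. For $m=(m',m_{k+1})\in\NN^{k+1}$ put
$|m|=\sum_im_i$. Then $\alpha_{m'}$ carries monomials of level $n$ to monomials of level
$n+|m|$.

A vertex of $\Lambda$ is a pair $v$ consisting of a level $n$ and a simple summand of $F_n$.
Fix a diagonal matrix unit $p_v$ in that summand. A path in $v\Lambda^m$ is a triple
$\lambda=(v,m,f)$, where $f\le\alpha_{m'}(p_v)$ is a diagonal matrix unit of level $n+|m|$.
Its source is the summand containing $f$. Each $v\Lambda^m$ is finite and nonempty. Let
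$w_\lambda$ be the matrix unit with source $p_{s(\lambda)}$ and range $f$, and put
\[
t_\lambda=u_{m'}^*w_\lambda\otimes e_{n,n+|m|}\in
B\otimes\cK(\ell^2\ZZ^k)\otimes\cK(\ell^2\NN).
\]
The $t_v=p_v\otimes e_{n,n}$ are mutually orthogonal, and the last two relations in
\eqref{eq:CK} hold. No two of the $t_\lambda$ are proportional.

Let $\mu\in s(\lambda)\Lambda^r$. Then $\alpha_{r'}(w_\lambda)$ is a monomial whose source
dominates the range of $w_\mu$. So $\alpha_{r'}(w_\lambda)w_\mu$ is a $\Gamma$-multiple of a
matrix unit with source $p_{s(\mu)}$ and range under $\alpha_{m'+r'}(p_v)$. Thus
$t_\lambda t_\mu=c(\lambda,\mu)t_{\lambda\mu}$ for a unique path
$\lambda\mu\in v\Lambda^{m+r}$ and a unique $c(\lambda,\mu)\in\Gamma$. Associativity of
multiplication makes $\Lambda$ a category and $c$ a normalised cocycle. For fixed $v,m,r$,
the range projections of the $t_\lambda t_\mu$ are nonzero and orthogonal, with sum $t_v$.
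So $(\lambda,\mu)\mapsto\lambda\mu$ is a bijection onto $v\Lambda^{m+r}$, and $\Lambda$ is a
$(k+1)$-graph.

Grade $\cK(\ell^2\NN)$ so that $e_{n,n'}$ has degree $n-n'$. Then $t_\lambda$ has degree
$(-m',-|m|)$, and $m\mapsto(-m',-|m|)$ is an automorphism of $\ZZ^{k+1}$. By gauge-invariant
uniqueness, the $t_\lambda$ generate a copy of $C^*(\Lambda,c)$. It lies in the corner
defined by $\sum_vt_v$. This corner is full, because the $p_v$ generate $F$ as an ideal and
$F$ contains an approximate identity for $B\otimes\cK(\ell^2\ZZ^k)$.

The corner is densely spanned by elements $x=p_vau_gp_w\otimes e_{n,n'}$, where
$a\in\bigcup_iF_i$ and $v,w$ have levels $n,n'$. Choose $m,r\in\NN^{k+1}$ with $r'=m'+g$ and
$n+|m|=n'+|r|=:i$. By increasing their last coordinates, arrange that
$\alpha_{m'}(a)\in F_i$. For $\lambda\in v\Lambda^m$ and $\mu\in w\Lambda^r$ we have
\[
t_\lambda^*xt_\mu=w_\lambda^*\alpha_{m'}(a)w_\mu\otimes e_{i,i}
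\in p_{s(\lambda)}F_ip_{s(\mu)}\otimes e_{i,i}\subseteq\CC t_{s(\lambda)}.
\]
So $x=\sum_{\lambda,\mu}t_\lambda(t_\lambda^*xt_\mu)t_\mu^*$ belongs to $C^*(\Lambda,c)$.
\end{proof}

We will twice use the following observation. Suppose that $y_1,\dots,y_n$ are partial
isometries with orthogonal ranges, and that each diagonal unit of a given system is either
under or orthogonal to each $y_j^*y_j$. Then, as $e$ runs through that system,
\begin{equation}\label{eq:spread}
\text{the nonzero elements }y_je\,y_{j'}^*\text{ form a system.}
\end{equation}

\begin{lemma}\label{lem:extension}
Let $\cS=\cS_1\cup\cS_2$ be a semigroup, where $\cS_1$ and $\cS_2$ are locally finite
semigroups and $\cS_1\cS_2\subseteq\cS_2$. Then $\cS$ is locally finite.
\end{lemma}
\begin{proof}
Take a system $(e^v_{ab})$ in $\cS_1^+$, where $v$ indexes the summands, and finitely many
elements $x\in\cS_2$. Let the $y_j$ be the elements $e^v_{a1}$ together with
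$1-\sum e^v_{aa}$. Their ranges are orthogonal with sum $1$, and any two of their sources
are equal or orthogonal. The elements $y_j^*xy_{j'}$ lie in $\cS_2^+$, so they are monomials
in a system there. Discard the rows and columns whose diagonal units lie under no source or
range of these monomials. Now \eqref{eq:spread} gives a system in which each
$x=\sum y_j(y_j^*xy_{j'})y_{j'}^*$ is a monomial. Its identity $f$ commutes with the
$e^v_{ab}$, and each $fe^v_{ab}$ is a monomial in it. Adjoining the nonzero elements
$(1-f)e^v_{ab}$ gives a system in $\cS^+$ in which all the $x$ and $e^v_{ab}$ are monomials.
\end{proof}

\begin{thm}\label{thm:toeplitz}
Let $G$, $c$ and $\psi$ be as in Theorem~\ref{thm:ample}, with $G$ of rank $m$, and put
$B=C^*(G,c)$. There is a $C^*$-algebra $\cT$ with a frame of rank $m+1$ such that
$\Prim\cT=X$ and $\bK(\cT)\simeq\bK(B)$.
\end{thm}
\begin{proof}
(1) We start with a zero-dimensional case of Michael's selection argument. Let
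$K,K'\subseteq\Omega$ be nonempty compact open sets with $\psi(K')\subseteq\hull{K}$. Take
successively finer clopen partitions of $K$ with mesh tending to zero. Since $\hull{\cdot}$
preserves unions, we can choose successively finer clopen partitions of $K'$, with one
possibly empty piece $K'_P$ for each piece $P$ of $K$, such that
$\psi(K'_P)\subseteq\hull{P}$. In the limit we obtain a continuous map $\chi\colon K'\to K$
such that $\psi(\chi(x))\in U$ implies $\psi(x)\in U$ for every open $U$. When $K=K'$ we
take $\chi$ to be the identity.

Let $\EE\colon B\to C_0(\Omega)$ be the canonical expectation. Since $G$ is amenable, a
positive element $b$ lies in $B(U)$ if and only if $\EE(b)\in C_0(\psi^{-1}(U))$. For each
pair $(K,K')$ as above, $\Phi(b)=\EE(b)\circ\chi\in C(K')$ defines a completely positive
contraction $B\to B$ that preserves every $B(U)$. Let $(\Phi_j)$ list these maps, each
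infinitely often. Let $\cE=\bigoplus_jB\otimes_{\Phi_j}B$ be the sum of the associated
correspondences, and let $\cT$ be its Toeplitz algebra. It is generated by $B$ and
contractions $t_j$, corresponding to the vectors $1_K\otimes1_{K'}$, with
\begin{equation}\label{eq:toeplitz}
t_i^*bt_j=\delta_{ij}\Phi_j(b).
\end{equation}
Recall that the Toeplitz algebra of any correspondence acts faithfully on the Fock module,
and that the inclusion of the coefficient algebra induces an isomorphism in $K$-theory
\cite{Pim, Kat2}.

Let $\cT(U)$ be the ideal generated by $B(U)$. Since $B(U)\cE\subseteq\cE B(U)$, the
universal property identifies $\cT/\cT(U)$ with the Toeplitz algebra of $\cE/\cE B(U)$ over
$B/B(U)$. In particular $\cT(U)\cap B=B(U)$. By the five lemma, $B(U)\to\cT(U)$ induces an
isomorphism in $K$-theory.

(2) We show that every ideal $I$ of $\cT$ is some $\cT(U)$. Write
$I\cap C_0(\Omega)=C_0(O)$ and put $U=\hull{O}$. If $K'\subseteq\psi^{-1}(U)$ is nonempty,
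compact and open, then $\psi(K')\subseteq\hull{K}$ for some compact open $K\subseteq O$. So
$1_{K'}=t_j^*1_Kt_j\in I$ for a suitable $j$. Hence $O=\psi^{-1}(U)$ and
$\cT(U)\subseteq I$.

Conversely let $x\in I$ be positive and let $\xi\in\cE^{\otimes n}$, with creation operator
$t_\xi$. Let $\EE_0\colon\cT\to B$ be compression to the summand $B$ of the Fock module, and
put $b=\EE_0(t_\xi^*xt_\xi)=\langle\xi,x\xi\rangle_B$. If $y$ lies in the $*$-algebra
generated by $B$ and the $t_i$, then \eqref{eq:toeplitz} gives
$t_j^*yt_j=\Phi_j(\EE_0(y))$ for all but finitely many $j$. Approximating $t_\xi^*xt_\xi$ by
such $y$, and using that each $\Phi$ is repeated infinitely often, we get $\Phi(b)\in I$ for
every $\Phi$. Taking $K=K'$ shows that $\EE(b)\in C_0(O)$, so $b\in B(U)$. Thus the positive
element $x$ acts as zero on the Fock module of $\cE/\cE B(U)$, and $x\in\cT(U)$.

Since $\hull{\psi^{-1}(U)}=U$, the map $U\mapsto\cT(U)$ is an order isomorphism onto the
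ideal lattice. So $\Prim\cT=X$, and $\bK(\cT)\simeq\bK(B)$ by (1).

(3) It remains to find a frame. The $\Phi_j$ are invariant under the action of $\TT^m$ on
$B$ and have invariant values. So $\cT$ is graded by $\ZZ^{m+1}$, with $t_j$ of degree
$e_{m+1}$. Let $\cS$ be the frame of Lemma~\ref{lem:groupoidframe}. A \emph{word} of length
$n$ is an element $s_0t_{j_1}s_1\cdots t_{j_n}s_n$ with all $s_i\in\cS$. We have
$\Phi_j(\cS)\subseteq\cS$. So by \eqref{eq:toeplitz}, if $\xi$ and $\eta$ are words of
lengths $n\le n'$, then $\xi^*\eta$ is a word of length $n'-n$. In particular $\xi^*\xi$ is
a positive element of $\cS$, hence a projection in $C_0(\Omega)$. It follows that the
elements $\xi\eta^*$, for arbitrary words $\xi$ and $\eta$, are partial isometries. They
form a semigroup $\cS'$ of homogeneous elements with dense span.

For $r\in\ZZ$, let $\cW_r$ be the set of elements $\xi\otimes e_{a,a+d(\xi)}$ such that
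$\xi$ is a word and the last coordinate of $a+d(\xi)$ is $r$. Put $\cS_r=\cW_r\cW_r^*$. The
rule for $\xi^*\eta$ gives
\[
\widehat{\cS'}=\bigcup_r\cS_r,\qquad\cS_r\cS_{r'}\subseteq\cS_{\max(r,r')},\qquad
\cW_r^*\cW_r\subseteq\widehat\cS\otimes e_{r,r}.
\]
By Lemma~\ref{lem:extension} and induction, it suffices to show that each $\cS_r$ is locally
finite. Take $x_1,\dots,x_n\in\cW_r$ and put
\[
y_i=\prod_{j<i}(1-x_jx_j^*)\,x_i=x_i\prod_{j<i}(x_i^*x_i-x_i^*x_jx_j^*x_i).
\]
The last product is the indicator function of a compact open set tensored with a diagonal
matrix unit, so $y_i\in\cW_r$. The $y_i$ have orthogonal ranges, and
$x_i=\sum_jy_jy_j^*x_i$. Choose a system in $\widehat\cS^+\otimes e_{r,r}$ in which all the
elements $y_j^*y_j$ and $y_j^*x_ix_{i'}^*y_{j'}$ are monomials. Then \eqref{eq:spread} gives
a system in $\cS_r^+$ in which all the $x_ix_{i'}^*$ are monomials.
\end{proof}

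\section{Purely infinite twisted \texorpdfstring{$k$}{k}-graph algebras}\label{sec:main}

We can now prove the main results. Recall that $\bK(A)$ is the diagram of $K$-theory spectra
of the ideals of $A$. The terms in (b) and (c) below are those of
Definition~\ref{def:flat}.

\begin{thm}\label{thm:main}
Let $A$ be a nonzero separable purely infinite $C^*$-algebra whose ideals are generated by
projections. Then $A$ is Morita equivalent to a twisted $k$-graph algebra $C^*(\Lambda,c)$,
for some $k$, if and only if
\begin{enumerate}
\item[(a)] $A$ is nuclear and all of its ideals satisfy the UCT;
\item[(b)] $\bK(A)$ has finite length; and
\item[(c)] $\bK(A)$ is rationally graded.
\end{enumerate}
In this case $c$ can be chosen to take values in the roots of unity.
\end{thm}

Necessity does not use pure infiniteness, so we prove it separately.

\begin{lemma}\label{lem:necessary}
If $X=\Prim C^*(\Lambda,c)$ has a basis of compact open sets, then $A=C^*(\Lambda,c)$
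satisfies \textup{(a)--(c)}.
\end{lemma}
\begin{proof}
The gauge action induces a continuous action of $\TT^k$ on $X$. For $l\in L$, the set
$\{z:zl\subseteq l\}$ is an open subsemigroup containing $1$, so it is all of $\TT^k$. Hence
every ideal of $A$ is gauge invariant. By Section~\ref{sub:kgraphs}, $A$ and its quotients
are nuclear and satisfy the UCT. So its ideals do too, which is (a).

The crossed product $F=A\rtimes\TT^k$ is an AF algebra over $X$, so $\bK(F)$ is flat. We use
the Baum--Connes isomorphism for $\ZZ^k$ in its Davis--L\"uck form \cite{Kra}: the spectrum
$K(D\rtimes\ZZ^k)$ is naturally equivalent to the homotopy orbits $K(D)_{h\ZZ^k}$. With
Takai duality this gives
\begin{equation}\label{eq:orbits}
\bK(A)\simeq\bK(F)_{h\ZZ^k}.
\end{equation}
The right side is obtained from $\bK(F)$ by taking $k$ successive cofibres, which gives (b).

For (c), choose a complement to $\QQ$ in the rational vector space $\RR$. This lets us write
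$c=c_0e^{2\pi i\theta}$, where $c_0$ is a $\UU$-valued cocycle and $\theta$ is a real one.
The algebras $C^*(\Lambda,c_0e^{2\pi it\theta})$ are the fibres of a $C([0,1])$-algebra whose
evaluation maps induce isomorphisms in $K$-theory \cite{Gil}. The same holds for the
quotients by saturated hereditary sets, and hence for the ideals that these sets generate.
So we may replace $c$ by $c_0$, keeping the same sets of vertices, without changing the
diagram.

Take $\Gamma=\UU$ and let $\cS$ be the frame of Lemma~\ref{lem:groupoidframe} for the path
groupoid. Then $F$ is the closed span of $\widehat\cS$. For $l\in L$ consider the following
symmetric monoidal groupoid. Its objects are finite diagonal matrices of projections in
$\widehat\cS^+\cap F(l)$, and its morphisms are the partial isometries between them with
entries in $\widehat\cS^+$. Let $N(l)$ be its group-completion spectrum. Passing to
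projective modules, and then from algebraic to topological $K$-theory, gives a
$\ZZ^k$-equivariant map of diagrams $N\to\bK(F)$.

By local finiteness, the groupoid is a filtered union of groupoids equivalent to finite
powers of the groupoid of finitely generated free $\UU$-sets. So $N\to\bK(F)$ is an
isomorphism on $\pi_0$. By the Barratt--Priddy--Quillen theorem, $N(l)$ is a filtered
colimit of finite sums of copies of $\Sph[B\UU]$. As $\UU$ is a torsion group,
$N\otimes\QQ$ is concentrated in degree $0$. Therefore
$KU\otimes N\otimes\QQ\to\bK(F)\otimes\QQ$ is an equivariant equivalence. By
\eqref{eq:orbits}, condition (c) holds with $C=(N\otimes\QQ)_{h\ZZ^k}$, whose homotopy lies
in degrees $[0,k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (a)--(c) are invariant under Morita equivalence, so they are necessary by
Lemma~\ref{lem:necessary}.

Conversely, assume them and put $X=\Prim A$ and $\Gamma=\UU$. By Theorem~\ref{thm:lift},
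there is a tame $\Sph[B\Gamma]$-diagram $M$ with
\begin{equation}\label{eq:lifted}
\bK(A)\simeq KU\otimes_{\Sph[B\Gamma]}M.
\end{equation}
Theorems \ref{thm:model}, \ref{thm:ample} and~\ref{thm:toeplitz} now give an algebra $\cT$
with a frame such that $\Prim\cT=X$ and $\bK(\cT)\simeq\bK(A)$. By
Theorem~\ref{thm:recognise}, $\cT$ is Morita equivalent to a higher-rank graph algebra
twisted by a $\Gamma$-valued cocycle. The algebra $\cO_\infty$ is Morita equivalent to the
algebra of a row-finite $1$-graph with no sources \cite{DT}. Taking the product graph, we
see that $\cT\otimes\cO_\infty$ is Morita equivalent to some $C^*(\Lambda,c)$ with $c$
taking values in $\Gamma$.

The algebra $\cT\otimes\cO_\infty\otimes\cK$ has the same primitive ideal space and the same
diagram as $\cT$. It is nuclear and its ideals satisfy the UCT, by
Lemma~\ref{lem:necessary}. Since $A\otimes\cK$ absorbs $\cO_\infty$, Lemma~\ref{lem:class}
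gives $A\otimes\cK\cong\cT\otimes\cO_\infty\otimes\cK$.
\end{proof}

\begin{thm}\label{thm:rr0}
There is an integer $k_0$ such that, for every nonzero separable purely infinite
$C^*$-algebra $A$ of real rank zero, the following are equivalent.
\begin{enumerate}
\item $A$ is nuclear and all of its ideals satisfy the UCT.
\item $A$ is Morita equivalent to a twisted $k$-graph algebra for some $k$.
\item $A$ is Morita equivalent to $C^*(\Lambda,c)$, where $\Lambda$ is a $k_0$-graph and $c$
takes values in the roots of unity.
\end{enumerate}
If $A$ has finitely many ideals, or if every quotient of $A$ has torsion-free $K_1$, then we
can take $c=1$ in \textup{(3)}.
\end{thm}
\begin{proof}
The ideals of $A$ are generated by projections, and conditions (b) and (c) hold by
Lemma~\ref{lem:rr0}. So Theorem~\ref{thm:main} gives the equivalences, apart from the
uniform rank. Under either extra hypothesis, Lemma~\ref{lem:rr0} gives \eqref{eq:lifted}
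with $\Gamma$ trivial, and the rest of the proof of Theorem~\ref{thm:main} then gives $c=1$.

For the rank, note that the proof of Lemma~\ref{lem:rr0} builds $\bK(A)$ from three flat
diagrams, and produces a diagram $C$ with homotopy in degrees $[-2,2]$. The integer $j$ in
Lemma~\ref{lem:snaith} depends only on $d$. So the diagram $M$ in \eqref{eq:lifted} is
$d$-tame for some $d$ independent of $A$. The rank produced by the remaining steps depends
only on $d$.
\end{proof}

When there are finitely many ideals, only the rational condition remains.

\begin{cor}\label{cor:finite}
Let $A$ be a nonzero separable, nuclear, purely infinite $C^*$-algebra with finitely many
ideals, all satisfying the UCT. Then $A$ is Morita equivalent to a twisted higher-rank graph
algebra if and only if $\bK(A)$ is rationally graded. In particular, this is so if the
simple subquotients of $A$ have torsion $K$-groups.
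\end{cor}
\begin{proof}
By a composition series, $\bK(A)$ is an iterated extension of the diagrams
$KU_{U_x}\otimes_{KU}K(A_x)$, where $A_x$ is the simple subquotient at $x$. Each $K(A_x)$ is
the cofibre of a map between countable sums of copies of $KU$ and $\Sigma KU$. Countable
sums of copies of $KU_{U_x}$ are flat, so (b) holds. In the torsion case, (c) holds with
$C=0$.
\end{proof}

\section{Examples}\label{sec:eg}

We finish by showing that neither the twist nor the hypothesis of real rank zero can be
omitted from Theorem~\ref{thm:rr0}. The idea of encoding Bockstein operations in a field
over $\NN\cup\{\infty\}$ is due to Dadarlat and Eilers \cite{DE}; see also \cite{DM}. The
use of opposite algebras to rule out groupoid models is due to Buss and Sims \cite{BS}, who
proved that every groupoid $C^*$-algebra is isomorphic to its opposite.

\begin{eg}\label{eg:twist}
We construct a purely infinite twisted $k$-graph algebra of real rank zero that is not
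Morita equivalent to any groupoid $C^*$-algebra.

Let $D_0$ be the algebra of functions on the Moore space $S^1\cup_9e^2$ that vanish at the
base point. Put $D_1=C_0(\RR)\otimes D_0$ and $D=D_0\oplus D_1$. We have $K_0(D_0)=\ZZ/9$
and $K_1(D_0)=0$. Let $\delta\colon D_1\to C_0(\RR^2)\to D_0$ be the suspended restriction
to $S^1$, followed by the inclusion of the open $2$-cell. That inclusion generates
$K_0(D_0)$, and the restriction induces a surjection
$KK(C_0(\RR^2),D_0)\to KK(D_1,D_0)$ because $K_1(D_0)=0$. So $\delta$ generates
$KK(D_1,D_0)\cong\ZZ/9$. The Bott class followed by the suspension of $\delta$ is then a
generator $\delta'$ of $KK(D_0,D_1)\cong\ZZ/9$. By the UCT, $KK(D_i,D_i)=\ZZ/9$ and
$\delta\delta'=0=\delta'\delta$.

Passing to opposite algebras is an additive functor on $KK$. It fixes homomorphisms between
commutative algebras. It changes the sign of the Bott class, since the transpose of the Bott
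projection defines the conjugate line bundle. So in $KK(D,D)$ we have
\[
x:=\begin{pmatrix}3&\delta\\ \delta'&3\end{pmatrix},\qquad
x^\op=\begin{pmatrix}3&\delta\\ -\delta'&3\end{pmatrix}.
\]
There are no invertible $u,v\in KK(D,D)$ with $ux=x^\op v$. To see this, let the diagonal
entries of $u$ be $a,b$ and those of $v$ be $a',b'$; these are units of $\ZZ/9$. Modulo $3$,
the diagonal entries of the equation force $a\equiv a'$ and $b\equiv b'$. The other two
entries force $a\equiv b'$ and $b\equiv-a'$. So $a\equiv-a\pmod 3$, which is impossible.

Let $B$ be the stable Kirchberg algebra that is $KK$-equivalent to $D$, and let
$\phi\colon B\to B$ be an injective homomorphism representing $x$ \cite{Phi}. Put
\[
A=\{f\in C(\NN\cup\{\infty\},B):f(\infty)\in\phi(B)\}.
\]
This is a stable algebra, and a split extension of $B$ by $J=c_0(\NN,B)$, with splitting
$\iota(b)(n)=\phi(b)$. So $A$ is nuclear and purely infinite, it has real rank zero
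\cite{BP}, and its ideals satisfy the UCT. By Theorem~\ref{thm:rr0} it is Morita equivalent
to a twisted $k$-graph algebra.

Suppose that $A$ is Morita equivalent to a groupoid $C^*$-algebra. By \cite{BS} and
stability, there is an isomorphism $\theta\colon A\to A^\op$. It permutes the minimal
ideals, which are the summands of $J$. So it induces an isomorphism
$\theta_\infty\colon B\to B^\op$ of the quotients, and for each $n$ an isomorphism
$\theta_n\colon B\to B^\op$ from some summand of $J$ onto the $n$th summand of $J^\op$. The
homomorphisms $\theta\iota$ and $\iota^\op\theta_\infty$ agree modulo $J^\op$. So their
$KK$-classes differ by an element of $KK(B,J^\op)$. This group is
$\bigoplus_nKK(B,B^\op)$, because $B$ satisfies the UCT and $K_*(B)$ is finite. Evaluating
at a large $n$ gives $[\theta_n][\phi]=[\phi^\op][\theta_\infty]$. This is an equation
$ux=x^\op v$ with $u,v$ invertible, a contradiction.
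\end{eg}

\begin{eg}\label{eg:sphere}
We construct an algebra with finitely many ideals that satisfies (a) and (b), but not (c).

Triangulate $S^3$ as the boundary of a $4$-simplex, and let $X$ be the finite space obtained
by collapsing each open simplex to a point. Let $B$ be a continuous-trace algebra with
spectrum $S^3$ whose Dixmier--Douady class generates $H^3(S^3;\ZZ)$. Then $K_*(B)=0$
\cite{Ros}. By \cite[\S5]{MN}, $B$ is $KK(X)$-equivalent to a nuclear
$\cO_\infty$-absorbing algebra $A$ with $\Prim A=X$. The ideals of $A$ satisfy the UCT,
since those of $B$ are of type I.

Suppose that $\bK(A)\otimes\QQ\simeq KU\otimes C$. The preimages in $S^3$ of the sets $U_x$
are open balls, and inclusions between them induce isomorphisms in twisted $K$-theory. So
$x\mapsto C(U_x)$ is a local system with fibre $\Sigma^n\QQ$, for some $n$, on the nerve of
the poset $X$. This nerve is $S^3$, and the space of automorphisms of $\Sigma^n\QQ$ is
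discrete, so the local system is constant. By excision,
\[
C(X)\simeq\colim_xC(U_x)\simeq\Sigma^n\QQ\otimes S^3_+\ne0.
\]
This contradicts $K_*(A)=0$. So by Corollary~\ref{cor:finite}, $A$ is not Morita equivalent
to a twisted $k$-graph algebra for any $k$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{AGG} B. Antieau, D. Gepner and J. M. G\'omez, \emph{Actions of Eilenberg--MacLane
spaces on $K$-theory spectra and uniqueness of twisted $K$-theory}, arXiv:1106.5099.

\bibitem{AW} B. Antieau and B. Williams, \emph{The period-index problem for twisted
topological $K$-theory}, Geom. Topol. \textbf{18} (2014).

\bibitem{ABK} S. E. Arklint, R. Bentmann and T. Katsura, \emph{The $K$-theoretical range of
Cuntz--Krieger algebras}, J. Funct. Anal. \textbf{266} (2014).

\bibitem{Ben} R. Bentmann, \emph{Homotopy-theoretic $E$-theory and $n$-order},
arXiv:1302.6924.

\bibitem{BP} L. G. Brown and G. K. Pedersen, \emph{$C^*$-algebras of real rank zero},
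J. Funct. Anal. \textbf{99} (1991).

\bibitem{Bun1} U. Bunke, \emph{$KK$- and $E$-theory via homotopy theory}, arXiv:2304.12607.

\bibitem{Bun2} U. Bunke, \emph{$E$-theory of $X$-$C^*$-algebras and functor formalisms},
arXiv:2605.19863.

\bibitem{BS} A. Buss and A. Sims, \emph{Opposite algebras of groupoid $C^*$-algebras},
Israel J. Math. \textbf{244} (2021).

\bibitem{CFH} L. O. Clark, J. Fletcher and A. an Huef, \emph{All classifiable Kirchberg
algebras are $C^*$-algebras of ample groupoids}, Expo. Math. \textbf{38} (2020).

\bibitem{DE} M. Dadarlat and S. Eilers, \emph{The Bockstein map is necessary}, Canad. Math.
Bull. \textbf{42} (1999).

\bibitem{DM} M. Dadarlat and R. Meyer, \emph{$E$-theory for $C^*$-algebras over topological
spaces}, J. Funct. Anal. \textbf{263} (2012).

\bibitem{DT} D. Drinen and M. Tomforde, \emph{The $C^*$-algebras of arbitrary graphs}, Rocky
Mountain J. Math. \textbf{35} (2005).

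\bibitem{EKTW} S. Eilers, T. Katsura, M. Tomforde and J. West, \emph{The ranges of
$K$-theoretic invariants for nonsimple graph algebras}, Trans. Amer. Math. Soc.
\textbf{368} (2016).

\bibitem{ES} S. Evington and P. Sibbel, \emph{Principal groupoid models for stable UCT
Kirchberg algebras}, arXiv:2605.30147.

\bibitem{Gab1} J. Gabe, \emph{Lifting theorems for completely positive maps},
J. Noncommut. Geom. \textbf{16} (2022).

\bibitem{Gab2} J. Gabe, \emph{Classification of $\cO_\infty$-stable $C^*$-algebras}, Mem.
Amer. Math. Soc. \textbf{293} (2024).

\bibitem{Gil} E. Gillaspy, \emph{$K$-theory and homotopies of 2-cocycles on higher-rank
graphs}, Pacific J. Math. \textbf{278} (2015).

\bibitem{HK} H. Harnisch and E. Kirchberg, \emph{The inverse problem for primitive ideal
spaces}, preprint, 2005.

\bibitem{Kat1} T. Katsura, \emph{A class of $C^*$-algebras generalizing both graph algebras
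and homeomorphism $C^*$-algebras I}, Trans. Amer. Math. Soc. \textbf{356} (2004).

\bibitem{Kat2} T. Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences},
J. Funct. Anal. \textbf{217} (2004).

\bibitem{Kir} E. Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die
Klassifikation nicht-einfacher Algebren}, in: $C^*$-algebras (M\"unster, 1999), Springer,
2000.

\bibitem{KR} E. Kirchberg and M. R{\o}rdam, \emph{Infinite non-simple $C^*$-algebras:
absorbing the Cuntz algebra $\cO_\infty$}, Adv. Math. \textbf{167} (2002).

\bibitem{Kra} J. Kranz, \emph{An identification of the Baum--Connes and Davis--L\"uck
assembly maps}, M\"unster J. Math. \textbf{14} (2021).

\bibitem{Kum} A. Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math.
\textbf{217} (2004).

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph $C^*$-algebras}, New York J.
Math. \textbf{6} (2000).

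\bibitem{KPS} A. Kumjian, D. Pask and A. Sims, \emph{On twisted higher-rank graph
$C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015).

\bibitem{Lur} J. Lurie, \emph{Elliptic cohomology II: orientations}, preprint, 2018.

\bibitem{MN} R. Meyer and R. Nest, \emph{$C^*$-algebras over topological spaces: the
bootstrap class}, M\"unster J. Math. \textbf{2} (2009).

\bibitem{Pas} D. Pask, \emph{Nuclear dimension, pure infiniteness and real rank for higher
rank graph $C^*$-algebras}, arXiv:2607.27691.

\bibitem{PRRS} D. Pask, I. Raeburn, M. R{\o}rdam and A. Sims, \emph{Rank-two graphs whose
$C^*$-algebras are direct limits of circle algebras}, J. Funct. Anal. \textbf{239} (2006).

\bibitem{PSS} D. Pask, A. Sierakowski and A. Sims, \emph{Twisted $k$-graph algebras
associated to Bratteli diagrams}, arXiv preprint, March 2014.

\bibitem{PSS2} D. Pask, A. Sierakowski and A. Sims, \emph{Real rank and topological
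dimension of higher rank graph algebras}, Indiana Univ. Math. J. \textbf{66} (2017).

\bibitem{PR} C. Pasnicu and M. R{\o}rdam, \emph{Purely infinite $C^*$-algebras of real rank
zero}, J. Reine Angew. Math. \textbf{613} (2007).

\bibitem{Phi} N. C. Phillips, \emph{A classification theorem for nuclear purely infinite
simple $C^*$-algebras}, Doc. Math. \textbf{5} (2000).

\bibitem{Pim} M. V. Pimsner, \emph{A class of $C^*$-algebras generalizing both
Cuntz--Krieger algebras and crossed products by $\ZZ$}, Fields Inst. Commun. \textbf{12}
(1997).

\bibitem{RT} I. Raeburn and J. L. Taylor, \emph{Continuous trace $C^*$-algebras with given
Dixmier--Douady class}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985).

\bibitem{Ros} J. Rosenberg, \emph{Continuous-trace algebras from the bundle theoretic point
of view}, J. Austral. Math. Soc. Ser. A \textbf{47} (1989).

\bibitem{SWW} A. Sims, B. Whitehead and M. F. Whittaker, \emph{Twisted $C^*$-algebras
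associated to finitely aligned higher-rank graphs}, Doc. Math. \textbf{19} (2014).

\bibitem{Sna} V. Snaith, \emph{Localized stable homotopy of some classifying spaces}, Math.
Proc. Cambridge Philos. Soc. \textbf{89} (1981).

\bibitem{Spi} J. Spielberg, \emph{Graph-based models for Kirchberg algebras}, J. Operator
Theory \textbf{57} (2007).

\bibitem{Yee} T. Yeend, \emph{Groupoid models for the $C^*$-algebras of topological
higher-rank graphs}, J. Operator Theory \textbf{57} (2007).

\end{thebibliography}

\end{document}
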